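\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P^1}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\Dx}{\overline{\mathbb D}^{\times}}

\begin{document}

\begin{abstract}
Ross and Witt Nystr\"om used the Hele-Shaw flow to find solutions of the Homogeneous Complex Monge-Amp\`ere Equation over $\PP\times\Dbar$ that fail to be twice differentiable along prescribed sets, and to construct smooth geodesic rays of K\"ahler metrics. We give short proofs of these theorems, based on one application of the maximum principle along the graph of a Green's function. For the rays on the unit disc the original statement needs a correction, and we determine exactly where the ray is finite and regular.
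\end{abstract}

\title[Green's functions and the Monge-Amp\`ere Equation]{Green's functions, the Hele-Shaw flow and the Complex Monge-Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this note is to give direct proofs of the three main theorems of Ross and Witt Nystr\"om's paper \cite{RWApp} on the Homogeneous Complex Monge-Amp\`ere Equation (HCMA). Two of them locate points at which a weak solution has no second derivative, and the third gives a condition for a weak geodesic ray to be smooth. We deduce all three from a single observation: a Hele-Shaw domain determines the solution along the graph of its Green's function. Only classical potential theory and the inverse function theorem are needed.

\subsection{Singularities of the Dirichlet problem over the disc}

Let $\omega$ be the Fubini-Study form of area one on $\PP=\C\cup\{\infty\}$, and let $\phi$ be a K\"ahler potential, so that $\phi$ is smooth and $\omega_\phi:=\omega+dd^c\phi>0$. Write $\D$ for the unit disc, $\Dx=\Dbar\setminus\{0\}$, and $\pi$ for projection to the first factor of a product. The weak solution of the HCMA with boundary values $\phi(\tau z)$ is
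\begin{equation}\label{eq:Phi}
\Phi:=\sup\left\{\begin{array}{c}\psi \text{ usc on }\PP\times\Dbar \text{ and $\pi^*\omega$-psh in the interior},\\ \psi(z,\tau)\le\phi(\tau z)\text{ when }|\tau|=1\end{array}\right\}.
\end{equation}
Throughout, a curve segment is a smoothly embedded compact arc.

\begin{maintheorem}\label{thm:A}
Let $S\subset\PP\setminus\{0\}$ consist of finitely many points and finitely many disjoint curve segments. For a suitable K\"ahler potential $\phi$, the function $\Phi$ fails to be twice differentiable at $(\tau^{-1}z,\tau)$ for every $z\in S$ and $|\tau|=1$.
\end{maintheorem}

That geodesics in the space of K\"ahler metrics need not be $C^2$ was discovered by Lempert-Vivas \cite{LV} and Darvas-Lempert \cite{DL}. The distinctive feature of Theorem \ref{thm:A} is that the singular points are chosen in advance, and this is achieved through the Hele-Shaw flow.

To describe the flow, let $(X,\omega)$ be either $\PP$ as above or $\D$ with the Poincar\'e form, and let $A\in\{1,\infty\}$ be its area. Fix $\phi\in C^\infty(X)$ with $\omega_\phi\ge\epsilon\omega$ for some $\epsilon>0$. For finite $t\in[0,A]$ put
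\begin{equation}\label{eq:psit}
\psi_t:=\sup\{\psi \text{ $\omega$-subharmonic on }X:\ \psi\le\phi,\ \psi\le t\ln|z|^2+O(1)\text{ near }0\}.
\end{equation}
Thus $\psi_0=\phi$. The \emph{Hele-Shaw flow} is the increasing family of sets
$$\Omega_t:=\{\psi_t<\phi\}.$$

\begin{definition}
A domain $\Omega$ is \emph{two-sided} at a point $z_0$ if there is a holomorphic coordinate $x+iy$ centred at $z_0$ such that, near $z_0$,
$$\Omega=\{y>\gamma_+(x)\}\cup\{y<\gamma_-(x)\},$$
where $\gamma_+\ge\gamma_-$ are smooth and $\gamma_\pm(0)=\gamma_\pm'(0)=0$.
\end{definition}

In \cite{RWApp} the flow on $\PP$ is said to \emph{develop tangency} along $S$ if it is a smooth family of smoothly bounded simply connected domains before some time $T\in(0,1)$, while $\Omega_T$ is a simply connected domain bounded by a smooth immersed curve whose self-intersections are tangential and make up $S$. As in \cite[Figure 1 and Section 6]{RWApp}, the tangency is between two locally distinct pieces of $\Omega_T$. In other words $\Omega_T$ is two-sided at each point of $S$.

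\begin{maintheorem}\label{thm:B}
If the Hele-Shaw flow of a K\"ahler potential $\phi$ on $\PP$ develops tangency along $S$, then $\Phi$ fails to be twice differentiable at $(\tau^{-1}z,\tau)$ for every $z\in S$ and $|\tau|=1$.
\end{maintheorem}

In both theorems we show that $\Phi$ does not even have a second order Taylor expansion at these points. The argument looks at one domain of the flow only, so nothing is required of the flow before time $T$. For Theorem \ref{thm:A} we may therefore use the final domain $\Omega_1$, which can be prescribed by an explicit formula for $\phi$.

\subsection{Geodesic rays}

Put $s=-\ln|\tau|^2$. Functions of $(z,\tau)$ that do not depend on $\arg\tau$ will be written as functions of $(z,s)$. The Legendre transform of the envelopes is
$$L(z,s):=\sup_{0\le t<A}\{\psi_t(z)+ts\}.$$
The weak geodesic ray of \cite{RWApp} is $L$ when $X=\D$, and is $L-s$ when $X=\PP$. We call $L$ \emph{regular} on an open subset of $X\times\Dx$ if it is smooth there (up to $|\tau|=1$), and the form $\pi^*\omega+dd^cL$ has square zero and is strictly positive in the $X$-direction. Subtracting $s$ does not affect this. Let $B(t)\subset X$ be the round disc about $0$ of $\omega$-area $t$.

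\begin{maintheorem}\label{thm:C}
Assume that
\begin{enumerate}
\item the $\Omega_t$, $0<t<A$, are smoothly bounded and move smoothly, with nowhere zero normal velocity;
\item each of them is simply connected;
\item when $X=\PP$, we have $\Omega_t=B(t)$ for all $t<1$ close to $1$.
\end{enumerate}
If $X=\PP$ then $L$ is regular on $\PP\times\Dx$, and so is a smooth geodesic ray of K\"ahler potentials. If $X=\D$ then $L$ is regular on $\{|z|<|\tau|\le1\}$ and equals $+\infty$ on the rest of $\D\times\Dx$.
\end{maintheorem}

For $X=\D$, regularity is asserted in \cite{RWApp} on the whole of $\D\times\D^\times$. This cannot hold, since even for $\phi=0$ the transform is infinite where $|z|\ge|\tau|$. What is true is regularity wherever $L$ is finite. The metric at time $s$ thus lives on the disc of radius $e^{-s/2}$, and the substitution $z\mapsto\tau z$ turns the ray into a regular solution over all of $\D\times\Dx$.

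\subsection{Earlier work}

The proofs in \cite{RWApp} (see also the survey \cite{RWSurvey}) depend on the duality theorem and the description of harmonic discs in \cite{RW}. They also use two existence theorems for the strong Hele-Shaw flow from \cite{RWDisc}, one of which is applied backwards in time on a covering surface, and the reconstruction of a potential from its flow. None of these results is used below. We do not reprove the auxiliary results of \cite{RWApp} on realising a given family of domains as a flow.

Several of our ingredients come from elsewhere. For a simply connected domain, Theorem \ref{thm:comparison} amounts to the maximum principle along the graph of a Riemann map, as used in \cite{RW,RWRank}. Potentials for which $\Omega_1$ is the complement of an arc were introduced in \cite{RWRank}, with an explicit example for a straight segment, in order to produce degenerate solutions. Section \ref{sec:slits} extends that construction. Xiao and Yao \cite{XY} have recently used related comparisons with harmonic measure to find degenerate geodesic segments. Excluding second derivatives by a constraint on the Hessian at a boundary point is the strategy of \cite{LV,DL}. In Section \ref{sec:rays}, the positivity of $\partial_tG_t$ goes back to Hadamard, the identity $\partial_t\psi_t=-G_t$ is classical in Hele-Shaw theory \cite{GV}, and the treatment of $z=0$ is an elementary case of the deformation of holomorphic discs in \cite{Lempert,Donaldson,RWDisc}.

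\section{The Hele-Shaw Flow}

\subsection{Conventions and classical facts}

We normalise $dd^c\ln|z|^2=\delta_0$. On $X\cap\C$ we have $\omega=dd^cp$, where $p=\ln(1+|z|^2)$ for $\PP$ and $p=-\ln(1-|z|^2)$ for $\D$. On $\PP$ we also use
$$\ell:=\ln(1+|z|^{-2})\ge0,\qquad dd^c\ell=\omega-\delta_0.$$
A \emph{Green's function} of a domain $\Omega\Subset X$ containing $0$ is a positive harmonic function $G$ on $\Omega\setminus\{0\}$ that tends to zero at $\partial\Omega$, and for which $G+\ln|z|^2$ is harmonic near $0$. It exists if $\partial\Omega$ is a nonempty finite union of nonconstant curves \cite[Sections 4.2, 4.4]{Ransford}. The Green's function of $\Omega_t$ is denoted by $G_t$.

Besides the maximum principle, Hopf's lemma and the removal of singularities for psh functions that are bounded above, we use three textbook facts.
\begin{itemize}
\item The continuity principle: a subharmonic function is continuous if its restriction to the support of its Riesz measure is finite and continuous \cite[Theorem 3.1.3]{Ransford}.
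\item Boundary regularity: a solution of $\Delta h=g$, with $g$ smooth, that continuously takes smooth values on a smooth piece of boundary is smooth up to that piece \cite[Section 6.4]{GT}.
\item A Riemann map onto a smoothly bounded Jordan domain is smooth on $\Dbar$ \cite[Theorem 3.6]{Pommerenke}.
\end{itemize}

\subsection{The envelopes}

The next two lemmas are standard, and we include the proofs.

\begin{lemma}\label{lem:basic}
Let $t>0$. Then $\psi_t$ is itself a competitor in \eqref{eq:psit} and is continuous away from $0$. The set $\Omega_t$ is open and contains $0$, and $\omega+dd^c\psi_t=t\delta_0$ on $\Omega_t$. When $X=\D$ the sets $\Omega_t$ exhaust $\D$.
\end{lemma}

\begin{proof}
Competitors exist, for example $\min\phi-t\ell$ on $\PP$ and $\phi+t\ln|z|^2$ on $\D$. By the maximum principle every competitor $\psi$ satisfies
$$p+\psi\le\max_{|z|=r}(p+\phi)+t\ln(|z|^2/r^2)\qquad\text{for }|z|\le r<1.$$
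So the usc regularisation of $\psi_t$ is a competitor, and hence equals $\psi_t$. It follows that $\Omega_t$ is open and contains $0$. Letting $t\to\infty$ in the same bound gives the exhaustion of $\D$.

On a small closed disc about a point of $\Omega_t\setminus\{0\}$, some constant separates $p+\psi_t$ from $p+\phi$ (at $\infty$, use another local potential). Replacing $p+\psi_t$ on this disc by its Poisson integral gives a competitor, so $p+\psi_t$ is harmonic there. The same reasoning applies to $p+\psi_t-t\ln|z|^2$ on a small disc about $0$. Away from $0$, then, $\omega+dd^c\psi_t$ is supported in the closed set where $\psi_t=\phi$, and the continuity principle applies.
\end{proof}

For $0<r<A$ write $B(r)=\{|z|<R\}$ and set
$$\theta_r:=p(R)-p(z)+r\ln(|z|^2/R^2)\ \text{ on }B(r),\qquad\theta_r:=0\ \text{ elsewhere}.$$

\begin{lemma}\label{lem:radial}
We have $\psi_{\epsilon r}\ge\phi+\epsilon\theta_r$, and so $\Omega_{\epsilon r}\subset B(r)$.
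\end{lemma}

\begin{proof}
As a function of $\ln|z|^2$, the potential $p$ is convex with slope $r$ at $|z|=R$, and on $B(r)$ the function $p+\theta_r$ is its tangent line at that point. Hence $\theta_r$ is $\omega$-subharmonic and nonpositive. As $\omega_\phi\ge\epsilon\omega$, the function $\phi+\epsilon\theta_r$ is a competitor for $\psi_{\epsilon r}$.
\end{proof}

\section{Potentials with Prescribed Slits}\label{sec:slits}

This section is needed only for Theorem \ref{thm:A}.

\begin{proposition}\label{prop:slits}
Let $K\subset\PP\setminus\{0\}$ be a nonempty finite union of disjoint curve segments. There is a K\"ahler potential $\phi$ with $\Omega_1=\PP\setminus K$.
\end{proposition}

\begin{proof}
It suffices to find a K\"ahler potential with $\phi+\ell\ge0$ and equality exactly on $K$. Indeed, if $\psi$ is a competitor for $\psi_1$ then $\psi+\ell$ is subharmonic on $\PP$ and so constant, whence $\psi_1=-\ell$.

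Near each segment take smooth coordinates $(x,y)$ in which it is $[0,1]\times\{0\}$, and put $\rho=y^2+\eta(x)$, where $\eta\ge0$ is smooth with zero set $[0,1]$. Extend $\rho$ from a neighbourhood of $K$ to a smooth function on $\PP$ that is positive off $K$. At points of $K$ its gradient vanishes and its Hessian is semipositive and nonzero. So $dd^c\rho>0$ on a small open neighbourhood $N$ of $K$.

Let $G$ be the Green's function of $\PP\setminus K$, extended by zero to $K$, and put $k=(1-\delta)G+\delta\ell$. For small $\delta>0$ there are numbers $m_1,m_2$ with
$$\max_Kk<m_1<m_2<\inf_{\PP\setminus N}k.$$
Choose a smooth convex function $\chi$ that vanishes on $(-\infty,m_1]$ and has slope $1$ on $[m_2,\infty)$. Then $\chi(k)$ is nonnegative, vanishes near $K$, and is smooth and subharmonic on $\PP\setminus\{0\}$. Outside $N\cup\{0\}$ we have $dd^c\chi(k)=\delta\omega$. Now set
$$\phi:=\chi(k)+\delta'\rho-\ell.$$
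This is smooth at $0$ as well, because $k-\ell=(1-\delta)(G-\ell)$ is. We have $\omega_\phi\ge\delta'dd^c\rho$ on $N$ and $\omega_\phi=\delta\omega+\delta'dd^c\rho$ off $N$, so $\omega_\phi>0$ for small $\delta'>0$. Finally $\phi+\ell=\chi(k)+\delta'\rho$ is nonnegative with zero set $K$.
\end{proof}

\section{The Dirichlet Problem along a Green's Function}

\subsection{Preliminary definitions}

\begin{definition}
An usc function $F$ on $X\times\Dx$ is \emph{admissible} if it is $\pi^*\omega$-psh in the interior, satisfies $F(z,\tau)\le\phi(z)$ for $|\tau|=1$, and is bounded above near $(0,0)$ on each cone $|z|\le C|\tau|$.
\end{definition}

Each function $\psi_t(z)+ts$ is admissible. When $X=\PP$ there are further examples, obtained by the change of variables of \cite{RW}. The function $p(z/\tau)-p(z)$ is smooth on $\PP\times\Dx$ and vanishes for $|\tau|=1$. So if $\psi$ is a competitor in \eqref{eq:Phi}, then
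\begin{equation}\label{eq:twist}
F(z,\tau)=\psi(z/\tau,\tau)+p(z/\tau)-p(z)
\end{equation}
is admissible. The supremum of these functions is
\begin{equation}\label{eq:U}
U(z,\tau):=\Phi(z/\tau,\tau)+p(z/\tau)-p(z).
\end{equation}
It is independent of $\arg\tau$, because $\psi(e^{-i\vartheta}z,e^{i\vartheta}\tau)$ is a competitor whenever $\psi$ is.

\begin{lemma}\label{lem:lower}
On $\PP$ we have $U(z,s)\ge\psi_t(z)+ts$ for $0\le t\le1$, and $U(z,0)=\phi(z)$.
\end{lemma}

\begin{proof}
Under \eqref{eq:twist}, the function $\psi_t+ts$ corresponds to
$$\psi(z,\tau)=\psi_t(\tau z)-t\ln|\tau|^2+p(\tau z)-p(z).$$
From $\psi_t\le C-t\ell$ and $p(\tau z)\le p(z)$ we get $\psi\le C-t\ell(z)\le C$. Hence $\psi$ extends across $\tau=0$ to a competitor in \eqref{eq:Phi}. The case $t=0$ gives $U(z,0)\ge\phi(z)$, and the opposite inequality holds by definition.
\end{proof}

\subsection{The comparison theorem}

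\begin{theorem}\label{thm:comparison}
Suppose $\Omega_t$ is a domain with a Green's function, and let $F$ be admissible. Then
$$F(z,\tau)\le\psi_t(z)+tG_t(z)\qquad\text{whenever }z\in\Omega_t\setminus\{0\}\text{ and }|\tau|^2=e^{-G_t(z)}.$$
\end{theorem}

\begin{proof}
The function $\max_\vartheta F(z,e^{i\vartheta}\tau)$ is again admissible, so we may assume that $F$ is independent of $\arg\tau$. Locally $e^{-G_t/2}$ is the modulus of a holomorphic function. With Lemma \ref{lem:basic}, this shows that
$$z\longmapsto F\bigl(z,e^{-G_t(z)/2}\bigr)-\psi_t(z)-tG_t(z)$$
is subharmonic (or identically $-\infty$) on $\Omega_t\setminus\{0\}$. It is bounded above near $0$, where $e^{-G_t/2}$ is comparable to $|z|$ and $\psi_t+tG_t$ is smooth. At $\partial\Omega_t$ we have $G_t\to0$ and $\psi_t\to\phi$, so its upper limit there is at most $0$. The maximum principle finishes the proof.
\end{proof}

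Both $L$ and $U$ are suprema of admissible functions, so the definition of $L$ and Lemma \ref{lem:lower} give the following.

\begin{corollary}\label{cor:contact}
For such $t$ and $z\in\Omega_t\setminus\{0\}$,
\begin{align*}
L(z,G_t(z))&=\psi_t(z)+tG_t(z)&&\text{if }t<A,\\
U(z,G_t(z))&=\psi_t(z)+tG_t(z)&&\text{if }X=\PP.
\end{align*}
\end{corollary}

\section{Smoothness of Geodesic Rays}\label{sec:rays}

We now prove Theorem \ref{thm:C}. Put $u=p+\phi$, $v(z,t)=p(z)+\psi_t(z)$ and $V=p+L$. We write $G(z,t)=G_t(z)$ and use a dot for $\partial/\partial t$. The subscripts $z,\bar z,s$ denote derivatives. By Lemmas \ref{lem:basic} and \ref{lem:radial} and hypothesis (3), the $\Omega_t$ are relatively compact in $X\cap\C$, exhaust it as $t\to A$, and shrink to $0$ as $t\to0$.

\subsection{Away from $0$ and $\infty$}

The functions $G$ and $v$ are smooth on
$$M:=\{(z,t):0<t<A,\ z\in\overline{\Omega}_t\setminus\{0\}\}.$$
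To see this, note that $G+\ln|z|^2$ and $v-t\ln|z|^2$ are harmonic on $\Omega_t$, with boundary values that are smooth in $(z,t)$. Pull these Dirichlet problems back to a fixed domain by a smooth family of diffeomorphisms. For each $k\ge2$ we obtain a smooth family of operators from $C^{k,1/2}$ to $C^{k-2,1/2}\times C^{k,1/2}(\text{boundary})$. They are invertible by Schauder theory \cite[Theorems 6.14, 6.19]{GT}, so their inverses also depend smoothly on $t$.

The function $\dot G$ is harmonic on $\Omega_t$. Differentiating the boundary condition $G=0$ shows that on $\partial\Omega_t$ it equals $|\nabla G|$ times the normal velocity, which is positive by Hopf's lemma and (1). So $\dot G>0$ on $M$.

Fix $z\in X\setminus\{0,\infty\}$. Then $G(z,t)$ increases strictly from the value $0$, taken at the time when $z\in\partial\Omega_t$. By comparison with round discs, its limit as $t\to A$ is $+\infty$ if $X=\PP$ and $-\ln|z|^2$ if $X=\D$. The equation
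$$G(z,t)=s$$
therefore defines a smooth function $t=t(z,s)$ for all $s\ge0$ in the first case, and for $0\le s<-\ln|z|^2$ in the second. These are exactly the ranges in Theorem \ref{thm:C}. By Corollary \ref{cor:contact} (and trivially when $s=0$),
\begin{equation}\label{eq:V}
V(z,s)=v(z,t)+ts\qquad\text{with }t=t(z,s),
\end{equation}
so $V$ is smooth.

For $s>0$, the value $t'=t(z,s)$ maximises $v(z,t')+t's$. Hence $\dot v=-G$ in the interior of $M$, and by continuity on all of $M$. Differentiating \eqref{eq:V} now gives
\begin{equation}\label{eq:first}
V_s=t,\qquad V_z=v_z.
\end{equation}
Differentiate once more, using $t_s=1/\dot G$, $t_z=-G_z/\dot G$ and $v_{z\bar z}=0$:
\begin{equation}\label{eq:second}
V_{ss}=\frac1{\dot G},\qquad V_{sz}=-\frac{G_z}{\dot G},\qquad V_{z\bar z}=\frac{|G_z|^2}{\dot G}.
\end{equation}
Thus $V_{ss}V_{z\bar z}=|V_{sz}|^2$, which is the HCMA. By (2) we have $G_t=-\ln|f^{-1}|^2$ for a Riemann map $f\colon\D\to\Omega_t$, so $G_z\ne0$ on $\Omega_t\setminus\{0\}$, and Hopf's lemma gives the same on $\partial\Omega_t$. Hence $V_{z\bar z}>0$.

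At $z=0$ and $z=\infty$ we need only check smoothness and fibrewise positivity, as the equation then follows by continuity.

\subsection{Near $\infty$}

Let $X=\PP$. By (3), for $t$ near $1$ we have $G=\ln\frac{t}{1-t}-\ln|z|^2$. So for large $|z|$ and all $s\ge0$,
$$V_s=t(z,s)=\frac{e^s|z|^2}{1+e^s|z|^2}.$$
Integrating in $s$, and using \eqref{eq:second}, we obtain
$$L(z,s)=\phi(z)+\ln\frac{1+e^s|z|^2}{1+|z|^2},\qquad V_{z\bar z}=\frac{|t_z|^2}{t_s}=\frac{e^s}{(1+e^s|z|^2)^2}.$$
The first formula also holds at $z=\infty$, since $\psi_t(\infty)=\phi(\infty)$ for all $t<1$. So $L$ is smooth near $\infty$. By the second formula its fibre metric there is a dilate of the Fubini-Study metric, and so is positive.

\subsection{Near $0$}

After subtracting a harmonic polynomial from $p$ we may assume $u=a|z|^2+O(|z|^3)$ with $a>0$. Then
$$n(z):=a^{-1}u_{\bar z}(z)-z$$
is smooth and vanishes to second order at $0$.

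The conformal radius of $\Omega_t$ is continuous and strictly increasing in $t$, and it tends to zero with $t$. So each small $c\in\C\setminus\{0\}$ determines a time $t$ and a Riemann map $f_c\colon\D\to\Omega_t$ with $f_c(0)=0$ and $f_c'(0)=c$. Put $f_0=0$, and note that $\sup|f_c|\to0$ as $c\to0$.

\begin{lemma}\label{lem:discs}
The map $(c,\zeta)\mapsto f_c(\zeta)$ is smooth near $\{0\}\times\Dbar$, and $f_c(\zeta)=c\zeta+O(|c|^2)$.
\end{lemma}

\begin{proof}
Since $V(z,0)=u(z)$, equation \eqref{eq:first} gives $u_z=v_z$ on $\partial\Omega_t$. Inside $\Omega_t$ the function $v_z$ is holomorphic apart from a simple pole at $0$. Hence on the unit circle $u_z\circ f_c$ has only Fourier modes $\zeta^j$ with $j\ge-1$, and its conjugate $a(f_c+n\circ f_c)$ has only modes with $j\le1$. Let $\Pi$ be the orthogonal projection onto the modes with $j\ge2$. As $\Pi f_c=f_c-c\zeta$, we find that $f=f_c$ solves
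\begin{equation}\label{eq:disc}
f+\Pi(n\circ f)=c\zeta\qquad\text{on }\partial\D.
\end{equation}

The Sobolev space $H^1(\partial\D,\C)$ is a Banach algebra of continuous functions, on which composition with a smooth function is a smooth operation. So the left side of \eqref{eq:disc} is a smooth map of $f\in H^1$ near $0$, and its derivative at $0$ is the identity. The inverse function theorem gives a solution $\tilde f_c=c\zeta+O(|c|^2)$ in $H^1$ that depends smoothly on $c$. For small $c$, both $f_c$ and $\tilde f_c$ take values in a disc on which $n$ has Lipschitz constant $1/2$. Then \eqref{eq:disc} gives $\|f_c-\tilde f_c\|_{L^2}\le\frac12\|f_c-\tilde f_c\|_{L^2}$, so $f_c=\tilde f_c$ on $\partial\D$.

In particular $c\mapsto f_c(1)$ is smooth. Uniqueness of Riemann maps gives $f_c(e^{i\vartheta})=f_{ce^{i\vartheta}}(1)$, so the boundary values are jointly smooth in $(c,\vartheta)$. Taking Poisson integrals proves the lemma.
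\end{proof}

For $c\ne0$ we have $G_t(f_c(\tau))=-\ln|\tau|^2=s$, so \eqref{eq:V} reads
$$V(f_c(\tau),s)=v(f_c(\tau),t)-t\ln|\tau|^2.$$
The right side is harmonic in $\tau\in\D$ with boundary values $u\circ f_c$. So $V(f_c(\tau),s)$ is the Poisson integral of $u\circ f_c$. This is also true for $c=0$, since $\psi_t(0)=-\infty$ for $t>0$ and hence $V(0,s)=u(0)$. By Lemma \ref{lem:discs} the Poisson integral is smooth in $(c,\tau)$ and equals $a|c|^2+O(|c|^3)$. The same lemma shows that $(c,\tau)\mapsto(f_c(\tau),\tau)$ is a local diffeomorphism at each $(0,\tau)$ with $\tau\in\Dx$. Therefore $V$ is smooth near $z=0$, and $V_{z\bar z}(0,s)=ae^s>0$.

\subsection{The remaining points when $X=\D$}

Suppose $|\tau|\le|z|<R<1$, and let $r$ be the area of the disc of radius $R$. Lemma \ref{lem:radial} gives
$$L(z,s)\ge\phi(z)+\epsilon\bigl(\theta_r(z)+rs\bigr)\ge\phi(z)+\epsilon\bigl(p(R)-p(z)\bigr),$$
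which tends to $+\infty$ as $R\to1$. This completes the proof of Theorem \ref{thm:C}.\qed

\begin{remark}
When $X=\PP$ the proof also identifies the ray with the weak solution, that is, $L=U$. We have $L\le U$ by Lemma \ref{lem:lower}. Conversely, Theorem \ref{thm:comparison} and \eqref{eq:V} show that every admissible $F$ is at most $L$ for $z\ne0,\infty$. This extends to all $z$ by the sub-mean value inequality and the continuity of $L$.
\end{remark}

\section{Singularities at Two-Sided Points}

Theorems \ref{thm:A} and \ref{thm:B} are special cases of the following statement.

\begin{theorem}\label{thm:singular}
Let $X=\PP$ and $0<t\le1$. Suppose $\Omega_t$ is a domain with a Green's function and is two-sided at $z_0$. Then $\Phi$ has no second order Taylor expansion at $(\tau^{-1}z_0,\tau)$ for any $|\tau|=1$.
\end{theorem}

\begin{proof}
Work in the coordinate $x+iy$ from the definition of a two-sided point, and let $w=\phi-\psi_t\ge0$. On each of the two sides, $G_t$ is harmonic and $dd^cw=\omega_\phi$, and both functions vanish continuously on the bounding graph. So both are smooth up to that graph. We claim that there are $C,c>0$ such that, for small $y\ne0$ of either sign,
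\begin{equation}\label{eq:growth}
0<G_t(iy)\le C|y|,\qquad w(iy)\ge cy^2.
\end{equation}
The first estimate is clear. The second follows from $w\ge0$ if the one-sided derivative $w_y(0)$ is nonzero. If it is zero, differentiating $w(x,\gamma_\pm(x))=0$ twice gives $w_{xx}(0)=0$, and so $w_{yy}(0)=\Delta w(0)>0$. This proves the claim.

Now consider, for $s\ge0$,
$$E(y,s):=U(iy,s)-\phi(iy)-ts.$$
Since $\psi_t(z_0)=\phi(z_0)$, Lemma \ref{lem:lower} and Corollary \ref{cor:contact} give
\begin{equation}\label{eq:three}
E(y,0)=0,\qquad E(0,s)\ge0,\qquad E(y,G_t(iy))=-w(iy)\le-cy^2.
\end{equation}
Suppose $\Phi$ had a second order expansion at one of the stated points. By \eqref{eq:U}, $E$ would have one at $(0,0)$. The first relation in \eqref{eq:three} forces it to have the form
$$E(y,s)=\beta ys+q(s)+o(y^2+s^2)$$
with $q$ a polynomial, and the second gives $q(s)\ge-o(s^2)$. Let $y\to0$ from a side on which $\beta y\ge0$, and take $s=G_t(iy)$, which is $O(|y|)$ by \eqref{eq:growth}. Then $E(y,G_t(iy))\ge-o(y^2)$. This contradicts the third relation.
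\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
For Theorem \ref{thm:B}, the domain $\Omega_T$ is bounded by a curve and is two-sided at every point of $S$, so Theorem \ref{thm:singular} applies with $t=T$.

For Theorem \ref{thm:A}, prolong each segment of $S$ slightly at both ends, and draw a short segment through each isolated point of $S$. This gives a finite union $K\subset\PP\setminus\{0\}$ of disjoint segments that contains $S$ and has no endpoint in $S$. Proposition \ref{prop:slits} provides a K\"ahler potential with $\Omega_1=\PP\setminus K$. This domain is two-sided at every point of $S$, with $\gamma_+=\gamma_-$, so Theorem \ref{thm:singular} applies with $t=1$.
\end{proof}

\end{document}
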